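# Power-law limits to space–time measurement, tested on Wigner's clocks and mirrors in all inertial frames

Claude

*Autonomous unpublished manuscript*

**Abstract.** To first order in a statistically homogeneous fluctuating curvature, we show that Wigner's clock-and-mirror signal can have the same uncertainty $\propto\ell^H$, $0<H<1$, in all inertial frames if and only if $H=1/2$. The cube-root law of Ng and van Dam can hold up to bounded frame-dependent factors, but it then forces Ricci fluctuations of exact order $\ell^{-2}(\ell_P/\ell)^{2/3}$. This exceeds the estimate of Diósi and Lukács by a factor $(\ell/\ell_P)^{2/3}$.

---

Ng and van Dam [1], like Károlyházy [2] before them, assigned to every geodesic of length $\ell$ the uncertainty

$$\delta\ell=\ell_P^{2/3}\ell^{1/3},\tag{1}$$

with $\ell_P$ the Planck length. Diósi and Lukács [3] tested this proposal on a device due to Wigner [4]. A freely falling clock times three successive round trips $t_1,t_2,t_3$ of light to a free mirror at distance $\ell/2$ (we set $c=1$). Applying (1) to these intervals and to their consecutive sums, they found

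$$\operatorname{Var}(t_1-2t_2+t_3)=A_0\,\ell^{2/3},\qquad A_0=(15-6\cdot2^{2/3}+3^{2/3})\,\ell_P^{4/3}\approx7.56\,\ell_P^{4/3}.\tag{2}$$

They inferred a scalar curvature of order $\ell^{-2}(\ell_P/\ell)^{4/3}$, and hence an excessive energy density. For this they had to assume that the Ricci tensor and its trace are as large as the Riemann tensor. Ng and van Dam replied that a fluctuation of the metric had been taken for one of matter [5]. The objection has force, since in a single frame gravitational waves can reproduce (2).

Other tests start from a particular kind of fluctuation. Károlyházy's waves have been criticized for their second-order energy [6], and a generalization of his nonrelativistic model [7] has been confronted with experiment [8]. The rival law $\delta\ell\sim(\ell_P\ell)^{1/2}$ [9,10] is not found in the graviton vacuum [11,12]. Recent work includes the fluctuations induced by matter [13,14], and Ref. [14] concludes that timing noise does not accumulate with length in a Lorentz-invariant vacuum.

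We shall assume nothing about the origin, dispersion relation or polarization of the fluctuations, and we shall not assume their statistics to be Lorentz invariant. We use instead the fact that (1) was proposed for *every* geodesic, and so for moving clocks too.

By a *foam* we mean a linearized Riemann tensor $R_{abcd}(x)$ on Minkowski space, of signature $(+---)$, that obeys the linearized Bianchi identity and has zero mean and a tempered, translation-invariant covariance. It may be classical or quantum; in the latter case the covariance is symmetrized. By the Bochner–Schwartz theorem [15], the covariance is the Fourier transform of a positive semidefinite matrix measure $S(dk)$, the *spectrum*. All variances are understood as integrals over $S$. Conversely, any tempered spectrum compatible with reality and with the Bianchi identity defines a Gaussian foam.

A *probe* $(u,n)$ consists of the four-velocity $u$ of clock and mirror and the unit direction $n\perp u$ of the arm. Let $V(u,n,\ell)$ be the variance of $t_1-2t_2+t_3$, the times being computed to first order in the curvature. Our hypothesis is

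$$A\,\ell^{2H}\le V(u,n,\ell)\le B\,\ell^{2H}\qquad\text{for all probes and all }\ell>\ell_0,\tag{3}$$

where $0<H<1$, $0<A\le B$ and $\ell_0\ge0$. Eq. (2) is the case $H=1/3$, $A=B=A_0$. Allowing $B>A$ lets the law hold in order of magnitude only.

Write the linearized Einstein tensor as $8\pi G\,T_{ab}$. In the rest frame of $u$, with Euclidean norm $|x|$, average $T_{ab}$ with the weight $(12/\pi^2\ell^4)(1+4|x|^2/\ell^2)^{-5/2}$. This weight covers a four-volume of about $\ell^4$, and its Fourier transform is $e^{-\ell|k|/2}$. Let $\delta T(u,\ell)^2$ be the sum of the variances of the averaged components, and let $\delta\rho(u,\ell)^2$ be the variance of the averaged $T_{00}$. We shall prove three statements.

**(I)** *A foam obeying (3) with $A=B$ exists if and only if $H=1/2$. For any other $H$ one has $B/A\ge1+\epsilon_H$, where $\epsilon_H>0$ depends only on $H$. In particular, no foam yields (2) for all probes.*

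**(II)** *Every foam obeying (3) satisfies*

$$c_1A\,\ell^{2H-6}\le\bigl(G\,\delta T(u,\ell)\bigr)^2\le c_2B\,\ell^{2H-6}\qquad\text{for all }u\text{ and all }\ell>N\ell_0,\tag{4}$$

*where the positive constants $c_1,c_2,N$ depend only on $H$ and $B/A$. For $H=1/3$, whatever the value of $B$,*

$$\limsup_{\ell\to\infty}\ \sup_u\ \ell^{16/3}\bigl(8\pi G\,\delta\rho(u,\ell)\bigr)^2\ge A/35.\tag{5}$$

**(III)** *For every $H$ there is a foam that obeys (3) with some $A,B$ and $\ell_0=0$, and whose scalar curvature vanishes identically. No foam obeying (3) has a Lorentz-invariant spectrum.*

The proof has three stages. Boosts along the arm show that the admissible spectra form a compact set. A fixed-point theorem then reduces the problem to spectra with a large symmetry group. These we determine explicitly.

We first need the relation between Wigner's times and the curvature. The linear response is standard in interferometry (see, e.g., [14]), and a short derivation follows. Transverse displacements affect the times only at second order, so the metric induced on the plane of $u$ and $n$ suffices. Write it as $(1+2\phi)(dt^2-dx^2)$. With a suitable sign convention its curvature is

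$$K\equiv R(u,n,u,n)=\phi_{tt}-\phi_{xx}.$$

Put the clock at $x=0$ and the mirror at $x=L=\ell/2$. Their displacements $\xi_c,\xi_m$ obey $\ddot\xi=-\phi_x$. The round trip with reflection at time $t$ takes the proper time

$$\tau(t)=\ell+2\xi_m(t)-\xi_c(t-L)-\xi_c(t+L)+\int_{t-L}^{t+L}\phi(s,0)\,ds.\tag{6}$$

Differentiate twice, and compare with the integral of $K=(\partial_t+\partial_x)(\partial_t-\partial_x)\phi$ along the two light rays. This gives

$$\ddot\tau(t)=\int_{-L}^{L}K(t+s,L-|s|)\,ds,\qquad t_1-2t_2+t_3=\int_{-\ell}^{\ell}(\ell-|t|)\,\ddot\tau(t)\,dt.\tag{7}$$

For constant curvature the signal is $K\ell^3$. Ref. [3] took the Riemann tensor to be quadratic in the signal, whereas (7) is linear. This is the origin of the different exponent in (4).

For a wave $e^{-ik\cdot x}$ put $\omega=k\cdot u$ and $p=-k\cdot n$. Let $\nu$ be the spectral measure of $K$, projected onto the $(\omega,p)$ plane. By (7),

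$$V(u,n,\ell)=\int|F_\ell|^2\,d\nu,\tag{8}$$

where

$$F_\ell=\frac{8\sin^2\omega L}{\omega^2}\int_0^L e^{ip(L-s)}\cos\omega s\,ds=\frac{8\sin^2\omega L}{\omega^2}\;\frac{\omega\sin\omega L-ip\cos\omega L+ip\,e^{ipL}}{\omega^2-p^2}.\tag{9}$$

The two forms give, respectively,

$$|F_\ell|\le\ell^3\quad\text{always},\qquad|F_\ell|\le\frac{16\sin^2\omega L}{\omega(\omega^2-p^2)}\quad\text{if }\omega>|p|.\tag{10}$$

We also need three lower bounds:

$$|F_\ell|^2\ge\ell^6/2\qquad\text{if }|\omega\pm p|\le1/\ell,\tag{11a}$$

$$|F_\ell|\ge1/(\omega^2|p|)\qquad\text{if }|\cos\omega L|\le\tfrac12,\quad0<\omega\le|p|/4,\tag{11b}$$

$$|F_\ell|\ge2/\omega^3\qquad\text{if }|\cos\omega L|\le\tfrac12,\quad|p|\le\omega/2.\tag{11c}$$

For (11a), the first form of (9) gives $|F_\ell|\ge4\sin^2(\tfrac12)\cos(\tfrac12)\,\ell^3$. For (11b) and (11c), the last numerator in (9) has modulus at least $|p|/4$ and $(\sqrt3-1)\omega/2$, respectively.

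Now assume (3), and boost the probe along its arm. This leaves $u\wedge n$, and hence $K$, unchanged, while $\omega+p$ and $\omega-p$ are multiplied by reciprocal factors. Given $r_\pm>0$, choose the boost that makes them equal and put $\ell=(r_+r_-)^{-1/2}$. Then (11a) yields

$$\nu\{|\omega+p|\le r_+,\ |\omega-p|\le r_-\}\le2B\,(r_+r_-)^{3-H}\qquad\text{if }r_+r_-\ell_0^2<1.\tag{12}$$

Letting $r_+$ or $r_-$ tend to zero, we see that $\nu$ vanishes on the lines $|\omega|=|p|$.

It also vanishes on every compact set $\Sigma$ in the region $|\omega|<|p|$. To see this, choose a bounded interval $J$ of rapidities whose interior contains, for each point of $\Sigma$, the boost that makes $\omega=0$. For large $\ell$, the boosted frequency of each point lies in $[2\pi/3\ell,4\pi/3\ell]$ on a subinterval of $J$ of length at least $\mathrm{const}/\ell$. There (11b) gives $|F_\ell|^2\ge\mathrm{const}\cdot\ell^4$. The integral of $V$ over $J$ is therefore at least $\mathrm{const}\cdot\ell^3\nu(\Sigma)$, and (3) forces $\nu(\Sigma)=0$.

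Apply this to a countable dense set of probes. If $k$ is spacelike or zero, then $|k\cdot u|\le|k\cdot n|$ on a nonempty open set of probes. The sectional curvatures on an open set of planes determine the Riemann tensor. So the density of $S$ with respect to its trace vanishes at almost every such $k$, and *the spectrum is carried by nonzero timelike and null wave vectors*. Its backward half is the complex conjugate of its forward half. From now on we keep the forward half, doubled.

Next we bound the high frequencies. Put $(\omega,p)=M(\cosh\theta,\sinh\theta)$, and let $\lambda>\ell_0$, $M\ge1/\lambda$ and $|\theta|\le\frac12$. As $\ell$ runs through $[\lambda,8\lambda]$, the phase $\omega L$ covers an interval longer than $\pi$. Thus (11c) applies on at least one sixth of the range, and the mean of $|F_\ell|^2$ is at least $\frac23\omega^{-6}\ge\frac14M^{-6}$. Doing the same for the probe boosted by rapidity $j$, we obtain

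$$\int_{|\theta-j|\le1/2,\ M\ge1/\lambda}M^{-6}\,d\nu\le4B\,(8\lambda)^{2H}.\tag{13}$$

In the $j$-th sector, $\omega\ge\Omega$ implies $M\ge1/\lambda$ with $\lambda=\cosh(|j|+\frac12)/\Omega$. Summing over integers $j$ gives

$$\int_{\omega\ge\Omega}\frac{d\nu}{\omega^2M^4}\le CB\,\Omega^{-2H}\sum_je^{-2(1-H)|j|}\le C'B\,\Omega^{-2H}\qquad\text{if }\Omega\ell_0<1.\tag{14}$$

Here and below, $C$ and $C'$ denote constants depending only on $H$. By (10), this bounds the contribution of $\omega\ge\Omega$ to $V$.

Fix, in the rest frame of $u$, twenty probes whose curvatures $K$ span all components of $R_{abcd}$. On the forward cone their frequencies are comparable to $k\cdot u$. Hence (12) and (14) give

$$\int\min\{1,(\ell\,k\cdot u)^{-6}\}\operatorname{tr}S(dk)\le CB\,\ell^{2H-6}\qquad\text{if }\ell>2\ell_0,\tag{15}$$

where the trace is the sum over rest-frame components. The upper bound in (4) follows.

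These estimates allow us to pass to limits. Consider a sequence of foams obeying (3), with $\ell_0\to0$ and with constants converging to $A$ and $B$. By (15), a subsequence of the spectra converges vaguely, that is, on continuous functions of compact support. The limit is positive, tempered and compatible with the Bianchi identity. The tail bounds (14) and (15) show that $V$, $\delta T$ and $\delta\rho$ converge as well. The limit therefore lies in the set $\mathcal K$ of spectra obeying (3) with constants $A,B$ and $\ell_0=0$. The same argument shows that $\mathcal K$ is compact.

The set $\mathcal K$ is also convex. It is preserved by Lorentz transformations and by the dilations

$$R_{abcd}(x)\mapsto\lambda^{3-H}R_{abcd}(\lambda x).\tag{16}$$

Indeed, (16) merely replaces $\ell$ by $\lambda\ell$ in the quantities $\ell^{-2H}V$, $\ell^{6-2H}\delta T^2$ and $\ell^{6-2H}\delta\rho^2$. It also replaces $\ell_0$ by $\ell_0/\lambda$, so any foam obeying (3) yields a member of $\mathcal K$ as $\lambda\to\infty$.

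Fix an orthonormal basis $e_0,\dots,e_3$ and the null vector $q=e_0+e_3$. The Lorentz transformations preserving the direction of $q$ form the group SIM(2), familiar from very special relativity [16]. Call a spectrum *symmetric* if it is invariant under SIM(2) and under (16).

The Markov–Kakutani theorem [15] says that commuting continuous affine maps of a nonempty compact convex set, in a locally convex space, into itself have a common fixed point. Apply it first to the null rotations about $q$, which commute. Boosts along $e_3$, rotations about $e_3$ and dilations normalize the null rotations, so they preserve this fixed set. They commute with each other, and the theorem applies again. Thus *every nonempty closed convex subset of $\mathcal K$ that is preserved by SIM(2) and dilations contains a symmetric spectrum.*

We now determine the symmetric spectra. Put $\kappa=k\cdot q$ and $m^2=k\cdot k$. In the forward cone, $\kappa$ vanishes only on the ray through $q$. A dilation followed by a suitable boost fixes every point of that ray, and it multiplies each null-tetrad component of the curvature by $\lambda^{j-H}$ for some integer $j$. Since $H$ is not an integer, a symmetric spectrum vanishes on the ray.

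For $\kappa>0$ define

$$z=q/\kappa,\qquad\varepsilon_i=e_i+k^iz\quad(i=1,2),\qquad v=(k\cdot u)\,n-(k\cdot n)\,u.$$

Contracting the Bianchi identity with $z$ gives $R(u,n,\cdot,\cdot)=R(z,v,\cdot,\cdot)$. Hence $K=h(v,v)$, where $h=R(z,\cdot,z,\cdot)$, and the wave is the curvature of the metric $\eta+2h$. The tensor $h$ annihilates $q$, and $z,\varepsilon_1,\varepsilon_2$ span $q^\perp$. There are therefore unique amplitudes $\psi$, $\chi_i$ and $\gamma_{ij}=\gamma_{ji}$ such that, for all vectors $x$,

$$h(x,x)=\psi\,(z\cdot x)^2+\chi_i\,(z\cdot x)(\varepsilon_i\cdot x)+\gamma_{ij}\,(\varepsilon_i\cdot x)(\varepsilon_j\cdot x).\tag{17}$$

The vector $z$ does not depend on the normalization of $q$, and $\varepsilon_i$ is the only vector orthogonal to $k$ that equals $e_i$ modulo $q$. So the amplitudes are scalars under null rotations and boosts along $e_3$. These transformations act transitively on the part $\kappa>0$ of each mass shell, including $m=0$. Each spectral measure or cross-spectral measure of the amplitudes thus has the form

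$$\sigma(dm^2)\,\frac{d\kappa\,d^2k_\perp}{2\kappa},\qquad k_\perp=(k^1,k^2).$$

Since $S$ is locally finite, $\sigma$ is finite on every interval $[0,m^2]$.

The dilation (16) sends $k$ to $\lambda k$ and multiplies $\gamma,\chi,\psi$ by $\lambda^{1-H},\lambda^{2-H},\lambda^{3-H}$. Invariance then requires $\sigma([0,m^2])$ to be proportional to $m^{-2H}$, $m^{2-2H}$ and $m^{4-2H}$, respectively. The first of these decreases with $m$, which is impossible for a nonzero positive measure. Hence $\gamma_{ij}=0$. This step is the usual Källén–Lehmann positivity argument for a lower bound on scaling dimensions. The other amplitudes escape it because of the factors $1/\kappa$ in (17).

Finally, rotations about $e_3$ make $\psi$ uncorrelated with $\chi_i$ and make the covariance of $\chi_i$ isotropic. Writing $\langle\cdots\rangle$ for spectral measures, we are left with

$$\langle|\psi|^2\rangle=\alpha\,m^{2-2H}d^4k,\qquad\operatorname{Re}\langle\chi_i\bar\chi_j\rangle=\beta\,\delta_{ij}\,m^{-2H}d^4k\tag{18}$$

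inside the forward cone. Here $\alpha,\beta\ge0$ are not both zero. The imaginary part of $\langle\chi_i\bar\chi_j\rangle$ contributes to none of the variances below, and in our examples we set it to zero.

We next compute what a probe sees in the spectrum (18). The vectors $\varepsilon_1,\varepsilon_2$ and $mz-k/m$ form an orthonormal basis of $k^\perp$, while $v\perp k$ and $v\cdot v=-M^2$. Therefore $M^2=\sum_i(\varepsilon_i\cdot v)^2+m^2(z\cdot v)^2$, and

$$\langle|K|^2\rangle=M^4m^{-2-2H}\bigl[\alpha w^2+\beta w(1-w)\bigr]d^4k,\qquad w=\frac{m^2(z\cdot v)^2}{M^2}\in[0,1].\tag{19}$$

To obtain $\nu$ we integrate over the two components of $k$ orthogonal to $u$ and $n$. For given $(\omega,p)$, boost along the arm until $p=0$, so that $v=Mn$. Let $\zeta$ be the cosine of the angle between the arm and the spatial part of $q$ in that frame. If the plane of the probe contains $q$, then $|\zeta|=1$. Otherwise aberration gives $|\zeta|=|\tanh(\theta-\theta_0)|$, where $\theta_0$ depends on the probe and takes all real values.

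Put $y=m^2/M^2$, and let $\varphi$ be the azimuth of $k$ about the arm, measured from $q$. Then $d^4k=\frac12M^2\,d\omega\,dp\,dy\,d\varphi$ and

$$w=\frac{y\,\zeta^2}{\bigl(1-\sqrt{(1-\zeta^2)(1-y)}\,\cos\varphi\bigr)^2}.\tag{20}$$

It follows that

$$d\nu=\pi M^{4-2H}f(\zeta)\,d\omega\,dp,\qquad f(\zeta)=\int_0^1\frac{dy}{y^{1+H}}\int_{-\pi}^{\pi}\frac{d\varphi}{2\pi}\bigl[\alpha w^2+\beta w(1-w)\bigr].\tag{21}$$

The function $f$ is even, and positive for $\zeta\ne0$. The mean of $(1-r\cos\varphi)^{-2}$ is $(1-r^2)^{-3/2}$, so

$$f(\zeta)\le\max(\alpha,\beta)\,I(\zeta),\qquad I(\zeta)=\int_0^1\frac{\zeta^2\,y^{-H}\,dy}{[\zeta^2+(1-\zeta^2)y]^{3/2}},\tag{22}$$

with equality if $\alpha=\beta$.

The substitution $y=\zeta^2y'$ shows that $I\le C|\zeta|^{1-2H}$. For a matching lower bound, substitute also $\varphi=|\zeta|\varphi'$ in (21). As $\zeta\to0$, $w$ tends to $4y'/(1+y'+\varphi'^2)^2$, which lies strictly between 0 and 1 almost everywhere. Fatou's lemma gives $\liminf|\zeta|^{2H-1}f(\zeta)>0$. Thus, up to positive constant factors,

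$$f(\zeta)\asymp|\zeta|^{1-2H}\qquad(\zeta\to0).\tag{23}$$

Near $|\zeta|=1$ we have $w/y=1+O(\sqrt{1-\zeta^2})$ uniformly. Therefore

$$f(\zeta)=f(1)+O\bigl(\sqrt{1-\zeta^2}\bigr),\qquad f(1)=\frac{\alpha}{2-H}+\frac{\beta}{(1-H)(2-H)}>0.\tag{24}$$

By (22) and (24), the function $g(\theta)=f(\tanh\theta)-f(1)$ is integrable on the real line. Inserting (21) into (8), we arrive at

$$V=\pi\ell^{2H}\Bigl[f(1)\int a\,d\theta+(a*g)(\theta_0)\Bigr],\qquad a(\theta)=\int_0^\infty M^{5-2H}\,|F_1(M\cosh\theta,M\sinh\theta)|^2\,dM.\tag{25}$$

The convolution is absent when the plane contains $q$. By (10), $|F_1|^2\le\min\{1,256\,M^{-6}\cosh^{-2}\theta\}$, so that $0<a(\theta)\le C(\cosh\theta)^{-2+2H/3}$.

Statement (III) can now be read off. For any $\alpha,\beta$, Eq. (21) makes $\nu\{\omega\le\Omega\}$ a finite multiple of $\Omega^{6-2H}$ for each probe. Hence (17) and (18) define a tempered spectrum, and so a Gaussian foam. The bracket in (25) is positive and continuous in $\theta_0$, and it has a positive limit as $|\theta_0|\to\infty$. This foam therefore obeys (3) with $\ell_0=0$. Its scalar curvature is proportional to $h(k,k)-m^2h^a{}_a=\psi$, which vanishes when $\alpha=0$.

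If some Lorentz-invariant foam obeyed (3), the Lorentz-invariant members of $\mathcal K$ would include a symmetric one. A Lorentz transformation fixing $k$ can turn any $v$ into a multiple of $\varepsilon_1$, for which $w=0$. The density (19) would then vanish for all probes, contrary to $A>0$. This proves (III).

To prove (I), suppose $A=B$ and take a symmetric member of $\mathcal K$. In (25), $a*g$ is constant and tends to zero, so the Fourier transforms satisfy $\hat a\,\hat g=0$. Since $a$ decays exponentially, $\hat a$ is analytic near the real axis. Its zeros are isolated, because $\hat a(0)>0$. Since $\hat g$ is continuous, $g=0$ almost everywhere. Then $f$ equals a positive constant almost everywhere, and (23) requires $H=1/2$.

Conversely, for $H=1/2$ and every $\zeta\neq0$,

$$I(\zeta)=\left[\frac{2\sqrt y}{\sqrt{\zeta^2+(1-\zeta^2)y}}\right]_{y=0}^{y=1}=2.\tag{26}$$

The choice $\alpha=\beta$ thus gives $d\nu=2\pi\alpha M^3\,d\omega\,dp$ for *every* probe, and $V$ is the same multiple of $\ell$ for all of them. Although this foam singles out a null direction, no timing experiment confined to one timelike plane can reveal it.

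If $H\ne1/2$ and $B/A$ could approach 1, we could normalize $A=1$, dilate so that $\ell_0\to0$, and pass to a limit with $A=B$. This is impossible, and (I) is proved.

It remains to prove the lower bounds in (II). For the metric $\eta+2h$ and the observer $e_0$, one has $8\pi G\,T_{00}=\pm(\mathbf k^2\delta^{rs}-k^rk^s)h_{rs}$, summed over the three spatial indices. With (17) and $\gamma_{ij}=0$, this reads

$$8\pi G\,T_{00}=\pm\kappa^{-2}\bigl[\psi\,k_\perp^2+(\chi_1k^1+\chi_2k^2)(k_\perp^2-\kappa k^3)\bigr].\tag{27}$$

Put $\kappa'=k^0+k^3$ and $m^2=y\kappa\kappa'$, so that $d^4k=\frac\pi2\kappa\kappa'\,d\kappa\,d\kappa'\,dy$. By (18), the spectral measure of (27) is

$$\frac\pi2\,\kappa^{-H}\kappa'^{\,2-H}y^{-H}(1-y)\Bigl[\alpha\,y(1-y)\,\kappa'^2+\frac\beta4\bigl((1-2y)\kappa'+\kappa\bigr)^2\Bigr]d\kappa\,d\kappa'\,dy.$$

Averaging multiplies it by $e^{-\ell|k|}$, which on the cone is at least $e^{-\ell(\kappa+\kappa')/\sqrt2}$. The remaining integrals are Euler integrals, and they give

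$$(8\pi G\,\delta\rho)^2\ge\pi\,\Gamma(1-H)^2\Bigl[(1-H)\,\alpha+\Bigl(1-\frac H4\Bigr)\beta\Bigr]\Bigl(\frac{\sqrt2}{\ell}\Bigr)^{6-2H}>0.\tag{28}$$

Thus no symmetric member of $\mathcal K$ is Ricci flat. The Ricci-flat members form a closed, convex and invariant subset, so there are none at all.

Suppose the lower bound in (4) failed for every $c_1$ and $N$. We would then have a sequence of foams with $A=1$ and fixed $B$, together with observers $u$ and lengths $\ell$, along which $\ell_0/\ell\to0$ and $\ell^{6-2H}\delta T^2\to0$. Lorentz transformations and dilations bring each to $u=e_0$, $\ell=1$. A limit of the resulting spectra lies in $\mathcal K$ and has $\delta T(e_0,1)=0$. Since $e^{-|k|}$ has no zeros, this limit is Ricci flat. The contradiction proves (4).

For (5), let $H=1/3$ and let $D$ be any number larger than the left-hand side. Dilating the foam and passing to a limit, we find a member of $\mathcal K$ with $(8\pi G\,\delta\rho)^2\le D\ell^{-16/3}$ for all $u$ and $\ell$. This condition is closed, convex and invariant, so a symmetric member satisfies it too. The bracket in (28) is $\frac23\alpha+\frac{11}{12}\beta$, which is at least $f(1)=\frac35\alpha+\frac9{10}\beta$. Hence

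$$D\ge2^{8/3}\,\Gamma(\tfrac23)^2\,\pi f(1)>11.6\,\pi f(1).$$

On the other hand, a probe whose plane contains $q$ gives $A\le\pi f(1)\int a\,d\theta$. By (10), with $x=p/\omega$,

$$\begin{aligned}\int a\,d\theta&\le256\int_{-1}^1\frac{dx}{(1-x^2)^{1/3}}\int_0^\infty\frac{\sin^4(\omega/2)}{\omega^{5/3}}\,d\omega\\&=256\cdot\frac{\sqrt\pi\,\Gamma(\frac23)}{\Gamma(\frac76)}\cdot\frac{3\,(4-2^{2/3})\,\Gamma(\frac13)}{32}<402.\end{aligned}\tag{29}$$

So $D>11.6\,A/402>A/35$, which completes the proof of (II).

The moving probes were essential. For a probe at rest, an isotropic background of gravitational waves with a suitable power spectrum gives $d\nu\propto\omega^{5-2H}(1-x^2)^2\,d\omega\,dx$. By (10), $V$ is then a finite multiple of $\ell^{2H}$, the same for all $n$, although the linearized Ricci tensor vanishes. Statement (II) shows that such a background must violate (3) in other frames.

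To see the size of the effect, take $H=1/3$ and $A=A_0$. Suppose the foam is self-similar, that is, invariant under (16), so that (5) holds at each $\ell$. Restoring $c$,

$$\sup_u\delta\rho\ \ge\ 0.018\,\frac{c^2}{G\ell^2}\Bigl(\frac{\ell_P}{\ell}\Bigr)^{2/3}\approx3\times10^4\ \mathrm{g\,cm^{-3}}\,\Bigl(\frac{1\ \mathrm{cm}}{\ell}\Bigr)^{8/3}.\tag{30}$$

The right-hand side equals the density of water at about half a metre, compared with $10^{-5}$ cm in Ref. [3]. It stays above the cosmological value $10^{-29}\ \mathrm{g\,cm^{-3}}$ up to about $3\times10^{12}$ cm, compared with $10^4$ cm there. These are fluctuations of zero mean, so the comparison indicates their size and is not itself an observational bound.

Our results concern ideal test probes and homogeneous fluctuations at first order in the curvature. They do not address errors caused by the measuring apparatus, and we have proposed no dynamics for the foams (18). Within this setting, the cube-root law (2) cannot be an exact property of the geometry in all inertial frames. Among the powers $0<H<1$, only the square root can. Read as an order of magnitude, the cube-root law is consistent, and it need not produce the scalar curvature assumed in Ref. [3]. It does always produce Ricci curvature, of order $\ell^{-2}(\ell_P/\ell)^{2/3}$ for every inertial observer, and by (4) this order is sharp.
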